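\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbA}{\mathbb A}
\newcommand{\mH}{\mathfrak H}
\newcommand{\mS}{\mathfrak S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\tti}{\mathtt i}
\newcommand{\sz}{\mathsf z}
\newcommand{\sx}{\mathsf x}
\newcommand{\su}{\mathsf u}
\newcommand{\sS}{\mathsf S}
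\newcommand{\sT}{\mathsf T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sH}{\mathsf H}
\newcommand{\Li}{L^{\infty-}}

\title{Asymptotic expansion of any order\\ for variations with anticipative weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\it Summary}\quad
Yoshida obtained the first correction to the mixed normal limit of a Hermite variation with anticipative weights, provided that no two Hermite orders are consecutive. We prove an expansion of every order $m$, with explicit random symbols and the sharp error $O(n^{-(m+1)/2})$. The restriction on the orders is removed, and the Hermite polynomials may be replaced by arbitrary functionals of rank at least two with finite moments. The expansion holds in total variation under non-degeneracy and a local condition on these functionals, which is also necessary for piecewise smooth functions of the increments. For weights generated by a diffusion, the coefficients can be made independent of $n$. In particular, the realized volatility with leverage and its studentization have complete Edgeworth series in total variation.

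\section{Introduction}

Let $w=(w_t)_{t\in[0,1]}$ be a standard Wiener process in $\bbR^{\mathsf e}$, realized on the Wiener space $(\Omega,\cF,P)$, and let $\mH=L^2([0,1];\bbR^{\mathsf e})$. Indices for the components of $w$ are suppressed, and a dot denotes contraction. We write $D$ for the Malliavin derivative, $\delta$ for its adjoint, $\delta^k(c)$ for a multiple Wiener integral, $\|\cdot\|_{k,p}$ for the Sobolev norms and $\sigma_F$ for the Malliavin covariance matrix of $F$. See Nualart \cite{N} for these notions. We put $\Li=\bigcap_pL^p$, and $C_p^\infty$ is the space of smooth functions whose derivatives all have polynomial growth. Throughout,
\[
\ep=n^{-1/2},\qquad t_j=j/n,\qquad I_j=(t_{j-1},t_j].
\]

For $\mathsf e=1$ and a finite set $\cQ\subset\{2,3,\dots\}$, Yoshida \cite{Y} studied the variation
\begin{equation}\label{herm}
V_n=\ep\sum_{q\in\cQ}\sum_{j=1}^n a_j(q)\,H_q\big(\sqrt n\,(w_{t_j}-w_{t_{j-1}})\big).
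\end{equation}
Here $H_q$ is the monic Hermite polynomial, and the weights $a_j(q)$ may depend on $n$ and on the whole path of $w$. Theorems 2.2 and 2.4 of \cite{Y} expand the joint law of $V_n$ and a reference variable, for smooth and for measurable test functions respectively. They give one correction term and the error $o(n^{-1/2})$, under the assumption
\begin{equation}\label{gap}
\cQ\cap(\cQ+1)=\emptyset .
\end{equation}
It is remarked there that \eqref{gap} could be removed, but this is not carried out. The present paper proves the following.

\begin{enumerate}
\item The expansion holds to every order $m$ with error $O(n^{-(m+1)/2})$ (Theorem \ref{t1}). Of the hypotheses in \cite{Y}, only the bounds on Malliavin derivatives are kept. The variation may be vector-valued, and $H_q$ may be replaced by a measurable functional of the path on $I_j$, which we call a kernel.
\item The same error bound holds in weighted total variation (Theorem \ref{t2}). For piecewise smooth kernels, our condition on the kernels is necessary and sufficient (Proposition \ref{nec}).
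\item Without \eqref{gap}, the first correction for \eqref{herm} has exactly one additional term (Corollary \ref{cor}).
\item For anticipative weights generated by a diffusion, there is a complete series in $n^{-1/2}$ with coefficients free of $n$ (Theorem \ref{t3}). The same is true of realized even power variations and their studentizations (Theorem \ref{t4}).
\end{enumerate}

The proof in \cite{Y} rests on the expansion of Skorohod integrals of Nualart and Yoshida \cite{NY}. We argue differently. We replace the kernels by independent Gaussian variables, while the weights remain functionals of the original path. The mixed difference of $l$ such replacements turns out to be $O(n^{-3l/2})$, whereas there are only $O(n^l)$ of them.

Sections \ref{s2} and \ref{s3} state the results. Section \ref{s4} collects basic estimates, and Sections \ref{s5}--\ref{s8} contain the proofs.

We close the introduction with related work. Expansions with a mixed normal limit were developed for martingales by Yoshida \cite{Y13}. Podolskij and Yoshida \cite{PY} treated adapted weights with sufficiently differentiable kernels, without a condition like \eqref{gap}, as well as power variations of diffusions and their studentization. Yamagishi and Yoshida \cite{YY} treated fractional noise. These results stop at the first correction, and we know of no earlier expansion of arbitrary order in this setting. For realized volatility without leverage, where one can condition on the volatility, see \cite{GM,HV}. For a normal limit, expansions of arbitrary order on Wiener space are due to Tudor and Yoshida \cite{TY}, Mansanarez, Poly and Swan \cite{MPS} and Mansanarez \cite{M}.

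Several of our tools are borrowed. The replacement is Lindeberg's; see Chatterjee \cite{C} for general smooth functions and G\"otze \cite{G} for higher-order expansions. Interpolation by Bernoulli variables is used for random matrices by Knowles and Yin \cite{KY}. The passage to total variation follows the local densities of \cite{Y13,NY} and the regularization arguments of Bally and Caramellino \cite{BC} and Bally, Caramellino and Poly \cite{BCP}; in particular, \cite{BC} integrates by parts on a smooth portion of each summand only. The expansion of Riemann sums in Section \ref{s8} is in the spirit of Talay and Tubaro \cite{TT}.

\section{Asymptotic expansion of $V_n$}\label{s2}

Put $t_j(s)=(j-1+s)/n$ for $s\in[0,1]$, and apply this map componentwise to $s\in[0,1]^k$. For a Wiener functional $g$, let $g^{[j]}$ be its value at the Wiener process $s\mapsto\sqrt n(w_{t_j(s)}-w_{t_{j-1}})$. Let $\cQ$ be a finite set. Fix kernels $h=(h_q)_{q\in\cQ}$ and integers $d_q\ge1$, and put $\cQ_1=\{q: d_q=1\}$. For $\bbR^{\mathsf d}$-valued weights $a_j(q)=a_j^n(q)$, we consider
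\begin{equation}\label{V}
V_n=\sum_{q\in\cQ}\ep^{d_q}\sum_{j=1}^n a_j(q)\,h_q^{[j]}
\end{equation}
together with an $\bbR^{\mathsf d_1}$-valued reference variable $X_n$. We allow $\mathsf d_1=0$. The variation \eqref{herm} is the case $h_q=H_q(w_1)$, $d_q=1$. Terms with $d_q\ge2$ are perturbations that arise from stochastic Taylor expansions.

Call a family $(F_\lambda)$ in $\bbD^\infty$ \emph{slow} if
\[
\sup_\lambda\ \operatorname*{ess\,sup}_{t\in[0,1]^k}\|D^k_tF_\lambda\|_p<\infty\qquad(k\ge0,\ p>1).
\]

\begin{description}
\item[{[H]}] Each $h_q$ is in $\Li$. If $d_q\le2$, then $E[h_q]=0$. If $d_q=1$, then $h_q$ is also orthogonal to the first chaos.
\item[{[S]}] The components of $a_j^n(q)$ and $X_n$, for all $j,n,q$, form a slow family.
\end{description}

\subsection{Expansion of $E[f(V_n,X_n)]$ for a smooth function $f$}

Let $\Sigma_{qq'}=E[h_qh_{q'}]$ for $q,q'\in\cQ_1$, and $\Sigma_{qq'}=0$ otherwise. Put
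\[
G_n=\frac1n\sum_{j=1}^n\sum_{q,q'}\Sigma_{qq'}a_j(q)a_j(q')^\top,\qquad
\Psi_n=\exp\Big(-\frac12G_n[\sz,\sz]+\tti\sx\cdot X_n\Big).
\]
For $\beta\in\mathbb Z_+^{\cQ}$, define polynomials $\sH_\beta$ and symmetric tensors $c_{k,\beta}\in\mH^{\otimes k}$ by the generating function and the chaos expansion
\begin{equation}\label{gen}
\exp\Big(v\cdot y-\frac12v\cdot\Sigma v\Big)=\sum_\beta v^\beta\sH_\beta(y),\qquad
\sH_\beta(h)=\sum_{k\ge0}\delta^k(c_{k,\beta}).
\end{equation}
For $\alpha=(k,\beta)$ put $\|\beta\|=\sum_qd_q\beta_q$ and $\|\alpha\|=k+\|\beta\|$. Then
\begin{equation}\label{vanish}
c_\alpha=0\qquad\text{if }\beta\ne0\text{ and }\|\alpha\|\le2 .
\end{equation}
Indeed, up to constants these tensors are $E[h_q]$ for $d_q\le2$, the first chaos kernel of $h_q$ for $q\in\cQ_1$, and $E[h_qh_{q'}]-\Sigma_{qq'}$ for $q,q'\in\cQ_1$. Let $\bbA=\{\alpha=(k,\beta):\beta\ne0,\ \|\alpha\|\ge3\}$.

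For $c\in\mH^{\otimes k}$, let
\[
\nabla_j[c]F=\int_{[0,1]^k}c(s)\cdot D^k_{t_j(s)}F\,ds ,
\]
which means $cF$ when $k=0$. Write $(\tti\sz\cdot a_j)^\beta=\prod_q(\tti\sz\cdot a_j(q))^{\beta_q}$. The random symbols $\mS_{r,n}(\tti\sz,\tti\sx)$ are defined by $\mS_{0,n}=1$ and
\begin{equation}\label{symb}
\mS_{r,n}\Psi_n=\sum_{l=1}^r\ \sum_{\alpha_1,\dots,\alpha_l}\frac1{n^l}\sum_{j_1<\dots<j_l}
\nabla_{j_1}[c_{\alpha_1}]\cdots\nabla_{j_l}[c_{\alpha_l}]
\Big\{\Psi_n\prod_{i=1}^l(\tti\sz\cdot a_{j_i})^{\beta_i}\Big\}.
\end{equation}
The second sum is over $\alpha_i=(k_i,\beta_i)\in\bbA$ with $\sum_i(\|\alpha_i\|-2)=r$. Each derivative of $\Psi_n$ produces a factor of degree at most two. So $\mS_{r,n}$ is a polynomial of degree at most $5r$, and its coefficients are slow.

Let $\zeta\sim N(0,I_{\mathsf d})$ be independent of $\cF$, and put
\[
\|f\|_{K,\gamma}=\max_{|\nu|\le K}\sup_y(1+|y|)^{-\gamma}|\partial^\nu f(y)| .
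\]

\begin{theorem}\label{t1}
Assume $[H]$ and $[S]$. Let $m\in\mathbb Z_+$, $\gamma\ge0$ and $K=\max\{3m+3,5m\}$. There is a constant $C$ such that, for all $n$ and all $f\in C^K$ with $\|f\|_{K,\gamma}<\infty$,
\[
\Big|E[f(V_n,X_n)]-\sum_{r=0}^mn^{-r/2}E\big[\mS_{r,n}(\partial_z,\partial_x)f(G_n^{1/2}\zeta,X_n)\big]\Big|
\le C\|f\|_{K,\gamma}\,n^{-(m+1)/2}.
\]
\end{theorem}

\begin{remark}
The order of the error is sharp for every $m$. For $h=H_2(w_1)$ and $a_j=1$, the symbol $\mS_{m+1,n}$ converges to a deterministic polynomial with leading term $(\frac43(\tti\sz)^3)^{m+1}/(m+1)!$.
\end{remark}

\subsection{Expansion of $E[f(V_n,X_n)]$ for a measurable function $f$}

Put $\Gamma_n=\det G_n\,\det\sigma_{X_n}$. We add two conditions.

\begin{description}
\item[{[R]}] There are $\chi,\tilde h_q\in\bbD^\infty$ with $E[\chi^2]=1$ such that $h=\tilde h$ a.s.\ on $\{\chi\ne0\}$. For no $v\in\bbR^{\cQ_1}\setminus\{0\}$ is $\sum_{q\in\cQ_1}v_qD\tilde h_q$ a.s.\ equal on $\{\chi\neq0\}$ to a deterministic element of $\mH$.
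\item[{[N]}] $\sup_n\|(\Gamma_n+n^{-1})^{-1}\|_p<\infty$ for every $p>1$.
\end{description}

Under $[H]$, Condition $[R]$ holds with $\chi=1$ if the kernels are in $\bbD^\infty$ and those indexed by $\cQ_1$ are linearly independent. Condition $[N]$ holds if there are $\lambda>0$ and a positive variable $\Gamma_\infty$ with
\begin{equation}\label{suffN}
\Gamma_\infty^{-1}\in\Li,\qquad\|\Gamma_n-\Gamma_\infty\|_p=O(n^{-\lambda})\quad(p>1),
\end{equation}
because $(\Gamma_n+n^{-1})^{-1}\le2\Gamma_\infty^{-1}+n1_{\{|\Gamma_n-\Gamma_\infty|>\Gamma_\infty/2\}}$.

Fix a smooth $\vartheta:\bbR\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Write $\su=(\sz,\sx)$ and $\hat p(\su)=\int e^{\tti\su\cdot y}p(y)dy$. Define $p_{r,n}$ by
\[
\hat p_{r,n}(\su)=E\big[\vartheta(n\Gamma_n)\,\mS_{r,n}\Psi_n\big].
\]
In the notation of \cite{Y}, this is $p_{r,n}(z,x)=E[\vartheta(n\Gamma_n)\mS_{r,n}(\partial_z,\partial_x)^*\{\phi(z;0,G_n)\delta_x(X_n)\}]$. Let $\cS$ be the Schwartz space, and let $\cE(\gamma)$ be the set of measurable $f$ with $|f(y)|\le(1+|y|)^\gamma$. We write $O(n^{-\infty})$ for a quantity that is $O(n^{-L})$ for every $L$.

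\begin{theorem}\label{t2}
Assume $[H]$, $[S]$, $[R]$ and $[N]$. Then $(p_{r,n})_n$ is bounded in $\cS$ for each $r$, and for all $m\in\mathbb Z_+$ and $\gamma\ge0$,
\[
\sup_{f\in\cE(\gamma)}\Big|E[f(V_n,X_n)]-\sum_{r=0}^mn^{-r/2}\int f(y)p_{r,n}(y)\,dy\Big|=O(n^{-(m+1)/2}).
\]
Moreover, after removal of a part of mass $O(n^{-\infty})$, the law of $(V_n,X_n)$ has a density $\bar p_n$ such that $n^{(m+1)/2}(\bar p_n-\sum_{r\le m}n^{-r/2}p_{r,n})$ is bounded in $\cS$ for every $m$.
\end{theorem}

For piecewise smooth functions of the increments, $[R]$ cannot be weakened.

\begin{proposition}\label{nec}
Let $\mathsf e=1$ and $\cQ=\cQ_1$. Let $h_q=\mathsf h_q(w_1)$ be linearly independent and satisfy $[H]$, where the $\mathsf h_q$ are $C^\infty$ on an open set $O\subset\bbR$ of full measure. If the functions $1$ and $\mathsf h_q'$ $(q\in\cQ)$ are linearly independent on $O$, then $[R]$ holds. Otherwise there are constant weights for which $(V_n,w_1)$ satisfies $[S]$ and $[N]$ and has a singular law for every $n$.
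\end{proposition}

\begin{proof}
In the first case, finite dimensionality shows that the functions are already independent on some relatively compact open subset $O'$ of $O$. Take $\chi_0,\chi_1\in C_c^\infty(O)$ with $\chi_0>0$ on $O'$, $E[\chi_0(w_1)^2]=1$ and $\chi_1=1$ on the support of $\chi_0$. Then $\chi=\chi_0(w_1)$ and $\tilde h=(\chi_1\mathsf h)(w_1)$ satisfy $[R]$.

In the second case, $v\cdot\mathsf h'=u$ on $O$ for some $v\ne0$ and $u\in\bbR$. Take $a_j(q)=v_q$. Then $\Gamma_n=E[(v\cdot h)^2]>0$. The function $v\cdot\mathsf h(x)-ux$ is locally constant on $O$, so $V_n-uw_1$ lies a.s.\ in a countable set.
\end{proof}

For example, Theorem \ref{t2} applies to the centered versions of $|x|^p$ and $|x|^p1_{\{|x|\le c\}}$ for all $p,c>0$, and to that of $\log|x|$.

\subsection{Hermite variations with consecutive orders}

Consider \eqref{herm} with an arbitrary finite $\cQ\subset\{2,3,\dots\}$, scalar weights and a scalar $X_n=X_\infty$. Put $a_j(q)=0$ for $q\notin\cQ$, $\nabla_jF=n\int_{I_j}D_tF\,dt$, and
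\[
\kappa_j=\int_\bbR\Big(\sum_qa_j(q)H_q(x)\Big)^3\phi(x;0,1)dx,\qquad b_j=\sum_q(q+1)!\,a_j(q)a_j(q+1).
\]
For $r=1$, only $(k,|\beta|)=(0,3),(1,2),(2,1)$ occur in \eqref{symb}. For $Q=\sum_q v_qH_q$ we have $\frac12E[w_1Q(w_1)^2]=E[(QQ')(w_1)]=\sum_q(q+1)!\,v_qv_{q+1}$. Hence
\begin{equation}\label{S1}
\mS_{1,n}\Psi_n=\frac1n\sum_{j=1}^n\Big\{\frac{(\tti\sz)^3}6\kappa_j\Psi_n+(\tti\sz)^2\nabla_j(b_j\Psi_n)+\tti\sz\,\nabla_j^2\big(a_j(2)\Psi_n\big)\Big\}.
\end{equation}
Condition \eqref{gap} makes the middle term vanish. To pass to the limit, we use the following condition.

\begin{description}
\item[{[L]}] (i) The step processes whose values on $I_j$ are
\[
a_j(q),\quad\nabla_ja_j(2),\quad\nabla_j^2a_j(2),\quad\nabla_jb_j,\quad\nabla_jG_n,\quad\nabla_j^2G_n,\quad\nabla_j^2X_\infty
\]
converge in measure for $dP\,dt$. The limits are denoted by $a(t,q)$, $\dot a_t$, $\ddot a_t$, $\dot b_t$, $\dot G_t$, $\ddot G_t$, $\ddot X_t$.

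(ii) $\|G_n-G_\infty\|_1=o(n^{-1/2})$, where $G_\infty=\sum_qq!\int_0^1a(t,q)^2dt$.
\end{description}

Define $\kappa_t$ and $b_t$ from $a(t,q)$ as above, and $\Psi_\infty$ from $(G_\infty,X_\infty)$. With $\ell_t=\frac12\dot G_t(\tti\sz)^2+D_tX_\infty\tti\sx$ and $\dot\ell_t=\frac12\ddot G_t(\tti\sz)^2+\ddot X_t\tti\sx$, put
\[
\mS=\int_0^1\Big\{\frac{(\tti\sz)^3}6\kappa_t+(\tti\sz)^2(\dot b_t+b_t\ell_t)+\tti\sz\big(\ddot a_t+2\dot a_t\ell_t+a(t,2)(\ell_t^2+\dot\ell_t)\big)\Big\}dt .
\]

\begin{corollary}\label{cor}
Assume $[S]$ and $[L]$ for the variation \eqref{herm}.

{\rm(a)} Uniformly over bounded sets of $f$ in $C_b^6(\bbR^2)$,
\[
E[f(V_n,X_\infty)]=E\big[\big(1+n^{-1/2}\mS(\partial_z,\partial_x)\big)f(G_\infty^{1/2}\zeta,X_\infty)\big]+o(n^{-1/2}).
\]

{\rm(b)} Suppose also that $G_\infty^{-1},\sigma_{X_\infty}^{-1}\in\Li$, and that $\|G_n-G_\infty\|_p=O(n^{-1/2-\lambda})$ for some $\lambda>0$ and all $p$. Then $E[\Psi_\infty]$ and $E[\mS\Psi_\infty]$ are the Fourier transforms of some $p_0,p_1\in\cS$, and uniformly over $f\in\cE(\gamma)$,
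\[
E[f(V_n,X_\infty)]=\int f\,(p_0+n^{-1/2}p_1)\,dy+o(n^{-1/2}).
\]
\end{corollary}

\begin{remark}
Condition $[A]$ of \cite{Y} gives $[S]$ and all of $[L]$ (i) except the convergence of $\nabla_jb_j$. That convergence is trivial under \eqref{gap}, but cannot be omitted in general. If $a_j(2)=1$, and $a_j(3)$ is $w_{t_{j-1}}$ or $w_{t_j}$ according to the parity of $n$, then $\nabla_jb_j$ alternates between $0$ and $6$.

In \cite{Y}, Condition $[L]$ (ii) is written with $o_p$. It has to be understood in the mean, as one sees from $a_j(2)=1+\varphi(w_1-c_n)$ with a bump function $\varphi\ge0$ and $c_n\to\infty$ slowly. With this reading, Corollary \ref{cor} contains Theorems 2.2 and 2.4 of \cite{Y} for functionals of $(w_t)_{t\le1}$.
\end{remark}

\section{Complete Edgeworth series and realized volatility}\label{s3}

Condition $[S]$ does not require the weights to converge, so the symbols above necessarily depend on $n$. We now remove this dependence for weights generated by a diffusion.

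Say that random vectors $W_n$ have a \emph{weak Edgeworth series} if there are linear functionals $\mathbb L_r$ on $C_p^\infty$ with the following property. For each $m$ there is $K$ such that, for every $\gamma$,
\begin{equation}\label{weak}
\Big|E[f(W_n)]-\sum_{r=0}^mn^{-r/2}\mathbb L_r(f)\Big|\le C_{m,\gamma}\|f\|_{K,\gamma}\,n^{-(m+1)/2}.
\end{equation}
Say that they have a \emph{strong Edgeworth series} if there are $p_r\in\cS$, independent of $n$, such that for all $m$ and $\gamma$,
\begin{equation}\label{strong}
\sup_{f\in\cE(\gamma)}\Big|E[f(W_n)]-\sum_{r=0}^mn^{-r/2}\int f\,p_r\,dy\Big|=O(n^{-(m+1)/2}).
\end{equation}

\subsection{Weights generated by a diffusion}

Let $Y$ solve a multi-dimensional equation $dY_t=\sigma(Y_t)dw_t+b(Y_t)dt$ with a deterministic initial value. We assume that $\sigma$ and $b$ are smooth, with bounded derivatives of every positive order. Let $J$ be the derivative of $Y$ in its initial value. We use three classes.
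\begin{itemize}
\item $\cY$ is the smallest class of real processes that contains the entries of $Y$, $J$ and $J^{-1}$, and is closed under $C^\infty_p$ functions of finitely many elements and under $\int_0^\cdot dt$ and $\int_0^\cdot dw$.
\item $\cA$ consists of the anticipative processes $A_t=\varphi(U_t,U_1)$, where $\varphi\in C_p^\infty$ and $U$ is a vector of elements of $\cY$.
\item $\cX$ consists of the variables $F=\int_0^1A_tdt$ with $A\in\cA$, together with $F^{-1/2}$ whenever $F>0$ and $F^{-1}\in\Li$. It contains the components of $Y_1$.
\end{itemize}

\begin{description}
\item[{[Y]}] $a_j(q)=a(t_j(s_q),q)$, where $s_q\in\{0,1\}$ and the components of $a(\cdot,q)$ are in $\cA$. The components of $X_n=X_\infty$ are in $\cX$.
\end{description}
Under $[Y]$, put $G_\infty=\int_0^1\sum_{q,q'}\Sigma_{qq'}a(t,q)a(t,q')^\top dt$.

\begin{theorem}\label{t3}
Under $[H]$ and $[Y]$, the sequence $(V_n,X_\infty)$ has a weak Edgeworth series. If in addition $[R]$ holds and $(\det G_\infty\det\sigma_{X_\infty})^{-1}\in\Li$, it has a strong Edgeworth series.
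\end{theorem}

\begin{remark}
Along even $n$, the theorem covers the weights $a_q(w_{t_j},w_{1-t_j})$, $a_q\in C_p^\infty$, proposed in \cite{Y}. Use $n/2$ intervals and the two-dimensional Wiener process $\sqrt2(w_{t/2},\,w_1-w_{1-t/2})$. For this process, both $w_{t/2}$ and $w_{1-t/2}$ belong to $\cA$.
\end{remark}

\subsection{Realized volatility}

Let $S\in\cY$, with $dS_t=\varsigma_t\cdot dw_t+\mu_tdt$. For instance, $S$ may be the log-price in a stochastic volatility model with leverage. Fix $\theta\in\cA$ and an integer $k\ge1$, and let $\mathsf m_i$ be the $i$-th moment of $N(0,1)$. Put
\begin{align*}
Z_n&=\sqrt n\Big(n^{k-1}\sum_{j=1}^n\theta_{t_{j-1}}(S_{t_j}-S_{t_{j-1}})^{2k}-\mathsf m_{2k}\int_0^1\theta_t|\varsigma_t|^{2k}dt\Big),\\
G_\infty&=(\mathsf m_{4k}-\mathsf m_{2k}^2)\int_0^1\theta_t^2|\varsigma_t|^{4k}dt,\\
\hat G_n&=\Big(1-\frac{\mathsf m_{2k}^2}{\mathsf m_{4k}}\Big)n^{2k-1}\sum_{j=1}^n\theta_{t_{j-1}}^2(S_{t_j}-S_{t_{j-1}})^{4k}.
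\end{align*}
Let $T_n=Z_n/\hat G_n^{1/2}$, with $T_n=0$ if $\hat G_n=0$. The realized volatility is the case $k=1$, $\theta=1$.

\begin{theorem}\label{t4}
Suppose that $G_\infty^{-1}\in\Li$. Let $X_\infty$ be absent, or have components in $\cX$ and satisfy $(\det\sigma_{X_\infty})^{-1}\in\Li$. Then $(Z_n,X_\infty)$ has a strong Edgeworth series. Moreover, there are $p_r\in\cS$ such that $(T_n,X_\infty)$ satisfies \eqref{strong} with $\gamma=0$ for every $m$.
\end{theorem}

Here the power is even. The non-smooth kernels of Section \ref{s2} are applied to increments of $w$, and we make no claim for non-smooth functions of increments of $S$.

\section{Basic estimates}\label{s4}

By the chain rule and the inequalities of H\"older and Minkowski, a slow family is bounded in $\bbD^\infty$. Slowness is preserved by averages, by a fixed $C_p^\infty$ function of finitely many elements, by $\nabla_j[c]$, and by $D_t$ for almost all $t$. We also use the scaling rule $D_{t_j(s)}g^{[j]}=\ep^{-1}(D_sg)^{[j]}$. The derivatives of $g^{[j]}$ vanish outside $I_j$, and $\|g^{[j]}\|_{k,p}=\|g\|_{k,p}$.

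\begin{lemma}\label{l1}
Let $g\in\Li$ be centered and $p\ge2$. For $F_1,\dots,F_n\in\bbD^\infty$,
\[
\Big\|\ep\sum_jF_jg^{[j]}\Big\|_p\le C_{g,p}\max_j\big(\|F_j\|_{1,2p}+\ep^{-1}\|1_{I_j}DF_j\|_{2p}\big).
\]
In particular, the left side is bounded if $(F_j)$ is slow.
\end{lemma}

\begin{proof}
Let $\mathsf L$ be the Ornstein--Uhlenbeck operator. By Meyer's inequalities \cite[Section 1.5]{N}, $u=-D\mathsf L^{-1}g$ is in $\bbD^{1,2p}(\mH)$, and $\delta:\bbD^{1,p}(\mH)\to L^p$ is bounded. We have $g=\delta(u)$. By scaling, $g^{[j]}=\delta(u_j)$, where $u_j$ is supported in $I_j$ and has the same norms as $u$. With $U=\ep\sum_jF_ju_j$,
\[
\ep\sum_jF_jg^{[j]}=\delta(U)+\ep\sum_j\langle1_{I_j}DF_j,u_j\rangle .
\]
The supports are disjoint, so $|U|^2+|DU|^2=n^{-1}\sum_j(|F_ju_j|^2+|D(F_ju_j)|^2)$. Thus $\|U\|_{1,p}\le C\max_j\|F_j\|_{1,2p}$. H\"older's inequality bounds the last sum, since $\ep n=\ep^{-1}$.
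\end{proof}

\begin{lemma}\label{l2}
Let $(F_j)$ be slow, $g\in\Li$ centered and $\tilde g\in\bbD^\infty$. For all $k$ and $p$,
\[
\ep\sum_j\big\{D^k(F_j\tilde g^{[j]})+(g-\tilde g)^{[j]}D^kF_j\big\}
\]
is bounded in $L^p(\mH^{\otimes k})$. If $g\in\bbD^\infty$, then $B=\ep\sum_jF_jg^{[j]}$ is bounded in $\bbD^\infty$ and $\max_i\|1_{I_i}DB\|_p=O(\ep)$.
\end{lemma}

\begin{proof}
Leibniz's rule gives the term $\ep\sum_jg^{[j]}D^kF_j$, to which Lemma \ref{l1} applies at almost every $t\in[0,1]^k$. Up to a permutation of variables, the other terms are $\ep\sum_jD^{k-i}F_j\otimes D^i\tilde g^{[j]}$ with $i\ge1$. Their summands have disjoint supports, so the squared norm is $n^{-1}\sum_j|D^{k-i}F_j|^2|D^i\tilde g^{[j]}|^2$. This proves the first claim, and $\tilde g=g$ gives the second. For the last one, use $D_tB=\ep\sum_jg^{[j]}D_tF_j+\ep F_iD_tg^{[i]}$ on $I_i$.
\end{proof}

Let $G$ be a nonnegative definite matrix and $X$ a vector, with entries in $\bbD^\infty$. For $f\in C_p^\infty$ put $\sP_Gf=E[f(G^{1/2}\zeta,X)\,|\,\cF]$. If $G'$ is another such matrix and $G_\tau=G+\tau(G'-G)$, then
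\begin{align}
D_t\sP_Gf&=\sP_G\big[\big(\tfrac12D_tG[\partial_z,\partial_z]+D_tX\cdot\partial_x\big)f\big],\label{heat1}\\
\tfrac d{d\tau}\sP_{G_\tau}f&=\sP_{G_\tau}\big[\tfrac12(G'-G)[\partial_z,\partial_z]f\big]\qquad(0\le\tau\le1).\label{heat2}
\end{align}
Both formulas are clear for $f(y)=e^{\tti\su\cdot y}$. They extend to $\cS$ by Fourier inversion, and then to $C_p^\infty$ by truncating $f$ and using the closedness of $D$.

\begin{lemma}\label{l3}
Let $g_n\in\cS$. Suppose that $\ep^Ag_n$ is bounded in $\cS$ and that $|g_n(\su)|\le C\ep^b(1+|\su|)^K$, for some constants $A,b,C,K$. Then $\ep^{-b'}g_n$ is bounded in $\cS$ for every $b'<b$.
\end{lemma}

\begin{proof}
On the unit ball centered at $\su$, use the interpolation inequality $\|g\|_{C^k}\le C\|g\|_{C^0}^{1-k/L}\|g\|_{C^L}^{k/L}$ for $1\le k<L$. Choose $L$ with $b(1-k/L)-Ak/L\ge b'$. The last factor supplies decay faster than any power of $|\su|$.
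\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s5}

Put $N=3m+3$. By mollification and linearity, we may assume that $f\in C_p^\infty$ is real and $\|f\|_{N,\gamma}\le1$. All bounds in this section are uniform in $f$ and in the index sets.

\subsection{Replacement of the kernels}

Let $\zeta_1,\zeta_2,\dots$ be independent $N(0,\Sigma)$ vectors, independent of $\cF$. For $y=(y_j(q))$ put
\[
\Phi(y)=f\Big(\sum_{q}\ep^{d_q}\sum_ja_j(q)y_j(q),\ X_n\Big).
\]
For $\sS\subset\{1,\dots,n\}$, let $y_j^\sS=h^{[j]}$ if $j\in\sS$ and $y_j^\sS=\zeta_j$ otherwise, and put $\Lambda(\sS)=E[\Phi(y^\sS)]$. Thus $\Lambda(\{1,\dots,n\})=E[f(V_n,X_n)]$ and $\Lambda(\emptyset)=E[f(G_n^{1/2}\zeta,X_n)]$. For $\sT=\{j_1<\dots<j_l\}$ disjoint from $\sS$, let
\[
\Delta_\sT\Lambda(\sS)=\sum_{\sT'\subset\sT}(-1)^{|\sT\setminus\sT'|}\Lambda(\sS\cup\sT').
\]
For $\boldsymbol\beta=(\beta_1,\dots,\beta_l)$, put $\|\boldsymbol\beta\|=\sum_i\|\beta_i\|$ and define $\Phi_{\boldsymbol\beta}$ by
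\[
\partial^{\boldsymbol\beta}\Phi:=\partial_{y_{j_1}}^{\beta_1}\cdots\partial_{y_{j_l}}^{\beta_l}\Phi=\ep^{\|\boldsymbol\beta\|}\Phi_{\boldsymbol\beta}.
\]
So $\Phi_{\boldsymbol\beta}$ is obtained from $\Phi$ by replacing $f$ with $\prod_i(a_{j_i}\cdot\partial_z)^{\beta_i}f$.

Let $I_\sT=\bigcup_{j\in\sT}I_j$, and let $\mathcal G$ be generated by the $\zeta_j$ and the increments of $w$ outside $I_\sT$. Below we use the Malliavin calculus on $I_\sT$, conditionally on $\mathcal G$. The vector $y^\sS$ is $\mathcal G$-measurable, so no kernel is ever differentiated.

\begin{lemma}\label{key}
For $1\le l\le m+1$,
\[
\Delta_\sT\Lambda(\sS)=\sum_{\boldsymbol\alpha\in\bbA^l,\ \|\boldsymbol\alpha\|<N}\ep^{\|\boldsymbol\alpha\|}
E\big[\nabla_{j_1}[c_{\alpha_1}]\cdots\nabla_{j_l}[c_{\alpha_l}]\Phi_{\boldsymbol\beta}(y^\sS)\big]+O(\ep^N),
\]
where $\alpha_i=(k_i,\beta_i)$ and $\|\boldsymbol\alpha\|=\sum_i\|\alpha_i\|$. Each expectation on the right is $O(1)$.
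\end{lemma}

\begin{proof}
\emph{Step 1: bounds.} The sums $\sum_q\ep^{d_q}\sum_j(D^k_ta_j(q))y_j^\sS(q)$, $k\ge0$, are bounded in every $L^p$, uniformly in $\sS$ and almost every $t$. For $d_q\ge2$ this is the triangle inequality. For $d_q=1$, apply Lemma \ref{l1} to the part $j\in\sS$; the rest is Gaussian given $\cF$. The chain rule now gives
\begin{equation}\label{bd}
\operatorname*{ess\,sup}_{t\in I_\sT^k}\|D_t^k\Phi_{\boldsymbol\beta}(y^\sS)\|_2=O(1)\qquad(k+|\boldsymbol\beta|\le N).
\end{equation}
This proves the last assertion.

\emph{Step 2: expansion in $y$.} Fix the coordinates $y_j=y_j^\sS$ for $j\notin\sT$. Let $Q$ be the Taylor polynomial of $\Phi$ of degree $N-1$ at $0$ in the remaining coordinates. Every derivative of order $N$ in these coordinates carries a factor at most $\ep^N$. By Taylor's formula and Step 1,
\begin{equation}\label{tay}
\|\partial^{\boldsymbol\beta}(\Phi-Q)(y^{\sS\cup\sT'})\|_2=O(\ep^N)\qquad(|\boldsymbol\beta|<N,\ \sT'\subset\sT).
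\end{equation}
Every polynomial $\pi$ on $\bbR^\cQ$ satisfies $\pi(y)=\sum_\beta\sH_\beta(y)E[\partial^\beta\pi(\zeta_1)]$. To see this, compare the coefficients of $v$ in $e^{v\cdot y}=\sum_\beta\sH_\beta(y)v^\beta E[e^{v\cdot\zeta_1}]$. Apply the identity to $Q$ in each coordinate $y_j$, $j\in\sT'$, and use \eqref{tay} on both sides. We obtain
\[
\Lambda(\sS\cup\sT')=\sum_{\boldsymbol\beta}\ep^{\|\boldsymbol\beta\|}E\Big[\Phi_{\boldsymbol\beta}(y^\sS)\prod_{i=1}^l\sH_{\beta_i}(h^{[j_i]})\Big]+O(\ep^N).
\]
The sum is over $|\boldsymbol\beta|<N$ with $\beta_i=0$ for $j_i\notin\sT'$. By \eqref{bd}, it may be restricted further to $\|\boldsymbol\beta\|<N$. The summands do not depend on $\sT'$. Hence the alternating sum over $\sT'$ retains exactly the terms with $\beta_i\ne0$ for all $i$.

\emph{Step 3: expansion in $w$.} Fix such a $\boldsymbol\beta$, and put $F=\Phi_{\boldsymbol\beta}(y^\sS)$ and $M=N-\|\boldsymbol\beta\|$. The intervals are disjoint, so the component of $\prod_i\sH_{\beta_i}(h^{[j_i]})$ in the $k$-th chaos is
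\[
\sum_{k_1+\dots+k_l=k}\ \prod_i\big(\delta^{k_i}(c_{k_i,\beta_i})\big)^{[j_i]} .
\]
Duality and scaling give
\[
E\Big[F\prod_i\big(\delta^{k_i}(c_{k_i,\beta_i})\big)^{[j_i]}\Big]=\ep^{k}E\big[\nabla_{j_1}[c_{k_1,\beta_1}]\cdots\nabla_{j_l}[c_{k_l,\beta_l}]F\big].
\]
Let $F_{\ge M}$ be the projection of $F$, given $\mathcal G$, on the chaoses of order at least $M$. By \eqref{bd},
\[
\|F_{\ge M}\|_2^2\le\int_{I_\sT^M}\|D_t^MF\|_2^2\,dt=O(\ep^{2M}).
\]
So the orders $k\ge M$ contribute $O(\ep^{\|\boldsymbol\beta\|+M})=O(\ep^N)$ in total. Among the remaining terms, \eqref{vanish} leaves only those with every $(k_i,\beta_i)$ in $\bbA$.
\end{proof}

\subsection{Summation of the differences}

For $\tau\in[0,1]$, let $\sS_\tau$ contain each $j$ independently with probability $\tau$, and let $\mathbf E$ denote the average over $\sS_\tau$. The polynomial $\varphi(\tau)=\mathbf E\Lambda(\sS_\tau)$ is the diagonal restriction of a function that is affine in each of the $n$ probabilities. Therefore
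\[
\frac{\varphi^{(l)}(\tau)}{l!}=\sum_{|\sT|=l}\mathbf E\,\Delta_\sT\Lambda(\sS_\tau\setminus\sT).
\]
For $l=m+1$, the sum in Lemma \ref{key} is empty, because $\|\boldsymbol\alpha\|\ge3l=N$. Thus $\varphi^{(m+1)}=O(n^{m+1}\ep^N)=O(\ep^{m+1})$ uniformly on $[0,1]$. Taylor's formula gives
\[
E[f(V_n,X_n)]=\varphi(1)=\Lambda(\emptyset)+\sum_{l=1}^m\sum_{|\sT|=l}\Delta_\sT\Lambda(\emptyset)+O(\ep^{m+1}).
\]
Insert Lemma \ref{key} with $\sS=\emptyset$, and write $\ep^{\|\boldsymbol\alpha\|}=n^{-l}\ep^r$ with $r=\|\boldsymbol\alpha\|-2l$. The remainders and the terms with $r>m$ add up to $O(\ep^{m+1})$. Every term with $r\le m$ is present, since then $l\le r$ and $\|\boldsymbol\alpha\|\le3m$. Finally,
\[
E[\Phi_{\boldsymbol\beta}(y^\emptyset)\,|\,\cF]=\sP_{G_n}\Big[\prod_i(a_{j_i}\cdot\partial_z)^{\beta_i}f\Big].
\]
By \eqref{heat1}, Malliavin derivatives act on this expression as they act on $\Psi_n\prod_i(\tti\sz\cdot a_{j_i})^{\beta_i}$, with $(\partial_z,\partial_x)$ in place of $(\tti\sz,\tti\sx)$. Comparison with \eqref{symb} completes the proof. \qed

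\section{Proof of Theorem \ref{t2}}\label{s6}

Call a sequence $W_n$ \emph{regular} if it is bounded in every $L^p$ and there are variables $\psi_n\in[0,1]$ such that $P[\psi_n\ne1]=O(n^{-\infty})$ and the functions $\su\mapsto E[\psi_ne^{\tti\su\cdot W_n}]$ are bounded in $\cS$. We then denote by $\bar p_n$ the density of the measure $E[\psi_n1_{\{W_n\in\cdot\}}]$.

\begin{proposition}\label{reg}
Assume $[H]$, $[S]$, $[R]$ and $[N]$. If $R_n$ is bounded in $\bbD^\infty$, then $W_n=(V_n+\ep R_n,X_n)$ is regular.
\end{proposition}

The next three subsections prove this proposition. In them, $O(\cdot)$ for random variables refers to every $L^p$ norm.

\subsection{Integration by parts where the kernels are smooth}

Put $\rho_j=(h-\tilde h)^{[j]}$. A \emph{field} is a random function $F(\mathbf r)=\varphi(\mathbf r,\Xi)$ of $\mathbf r\in(\bbR^\cQ)^n$, where $\varphi\in C_p^\infty$ and $\Xi$ is a vector in $\bbD^\infty$. We let $D$ act at fixed $\mathbf r$, and write $[F]$ for the value at $\mathbf r=(\rho_1,\dots,\rho_n)$. If $U\in\bbD^\infty(\mH)$, then $D_UF=\langle DF,U\rangle$ is again a field.

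Suppose that $U=\sum_j(\chi^{[j]})^2U_j$, with $U_j\in\bbD^\infty(\mH)$ supported in $I_j$. Then
\begin{equation}\label{ibp}
E\big[[D_UF]\big]=E\big[[F]\,\delta(U)\big].
\end{equation}
It suffices to check this for a single $j$. Both $U$ and
\[
\delta(U)=(\chi^{[j]})^2\delta(U_j)-2\chi^{[j]}\langle D\chi^{[j]},U_j\rangle
\]
vanish where $\chi^{[j]}=0$, and $\rho_j=0$ elsewhere. So we may replace $\rho_j$ by $0$ on both sides. If each $\rho_i$, $i\ne j$, is replaced by $g^{[i]}$ with $g\in\bbD^\infty$, then \eqref{ibp} is the usual duality, because $\langle Dg^{[i]},U\rangle=0$. Now let $g\to h-\tilde h$ in $L^p$ for a large $p$.

Call a sequence of fields \emph{tame} if $[D^kF]$ is bounded in $L^p(\mH^{\otimes k})$ for all $k\ge0$ and $p$. Products of tame fields are tame. So is $D_UF$, if $F$ is tame and $U$ is bounded in $\bbD^\infty(\mH)$. Replacing $h^{[j]}$ by $\tilde h^{[j]}+r_j$ in $W_n$ defines a field $W$ with $[W]=W_n$. It is tame by Lemma \ref{l2}. Moreover, the terms with $d_q\ge2$ are $\ep$ times a tame field; for $d_q\ge3$ the triangle inequality suffices.

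\subsection{Choice of directions}

For $q,q'\in\cQ_1$ and an orthogonal projection $\Pi$ of $\mH$, put
\[
v_q=D\tilde h_q-E[\chi^2D\tilde h_q],\qquad\mathsf B_{qq'}=E[\chi^2\langle\Pi v_q,v_{q'}\rangle].
\]
By $[R]$, the matrix $\mathsf B$ is positive definite when $\Pi$ is the identity. Hence it is so for some $\Pi$ of finite rank, which we fix. Restrict $\Sigma$ to $\cQ_1$ and let $u_q=\chi^2\sum_{q'}(\Sigma\mathsf B^{-1})_{qq'}\Pi v_{q'}$. Then
\begin{equation}\label{dual}
E[u_q]=0,\qquad E\langle u_q,D\tilde h_{q'}\rangle=\Sigma_{qq'}.
\end{equation}
We can write $u_q=\sum_ig_{q,i}e_i$, a finite sum with $e_i\in\mH$ and centered $g_{q,i}\in\bbD^\infty$. For $t=t_j(s)$, define
\[
U^V_t=\sum_{q\in\cQ_1}a_j(q)\,u_q(s)^{[j]},\qquad U^X_t=(\chi^{[j]})^2D_tX_n .
\]
Let $U_a$, $1\le a\le\mathsf d+\mathsf d_1$, be the components of $(U^V,U^X)$. They have the form required in \eqref{ibp}. Their restrictions to the $I_j$ have disjoint supports and Sobolev norms $O(\ep)$. So $U_a$ is bounded in $\bbD^\infty(\mH)$, and $\delta(U_a)$ is bounded in $\bbD^\infty$.

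Consider the tame matrix $\mathsf M_{ab}=D_{U_a}W_b$. We claim that
\begin{equation}\label{M}
[\mathsf M]=\begin{pmatrix}G_n+O(\ep)&O(\ep)\\ O(1)&\sigma_{X_n}+O(\ep)\end{pmatrix}.
\end{equation}
For slow $F$,
\[
D_{U^V}F=\ep B(F),\qquad B(F)=\ep\sum_{q,i}\sum_ja_j(q)\,(\nabla_j[e_i]F)\,g_{q,i}^{[j]},
\]
and Lemma \ref{l2} applies to $B(F)$. Taking $F=X_n$ gives the upper right block. Up to $O(\ep)$, the upper left block is
\[
\frac1n\sum_j\sum_{q,q'\in\cQ_1}a_j(q)a_j(q')^\top\langle u_q,D\tilde h_{q'}\rangle^{[j]}
+\ep^2\sum_{q\in\cQ_1}\sum_jB\big(a_j(q)^\top\big)h_q^{[j]}.
\]
The first sum is $G_n+O(\ep)$ by \eqref{dual} and Lemma \ref{l1}. The second is $O(\ep)$ by Lemma \ref{l1}, whose right side is bounded thanks to the last two claims of Lemma \ref{l2}. The lower right block is
\[
\frac1n\sum_j(\chi^{[j]})^2\Big(n\int_{I_j}D_tX_n\cdot D_tX_n^\top dt\Big).
\]
The factors in parentheses are slow, so Lemma \ref{l1} with $g=\chi^2-1$ shows that this is $\sigma_{X_n}+O(\ep)$. This proves \eqref{M}.

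\subsection{Proof of Proposition \ref{reg}}

Put $\Theta=[\det\mathsf M]$ and $\psi_n=\vartheta(n\Theta)$. By \eqref{M}, $\Theta=\Gamma_n+O(\ep)$. By $[N]$ and Markov's inequality, the events $\{\Theta<(\Gamma_n+n^{-1})/2\}$ and $\{\Gamma_n<3/n\}$ have probability $O(n^{-\infty})$. Consequently
\begin{equation}\label{inv}
P[\psi_n\ne1]=O(n^{-\infty}),\qquad\Theta^{-1}1_{\{\Theta\ge1/n\}}=O(1).
\end{equation}
Moreover, uniformly in $n$,
\begin{equation}\label{cut}
\Big|\frac{d^k}{dx^k}\big(\vartheta(nx)x^{-i}\big)\Big|\le C_{i,k}\,x^{-i-k}1_{\{x\ge1/n\}}.
\end{equation}

Let $\mathcal T$ be the class of finite sums of fields $F'\,n^k\vartheta^{(k)}(n\det\mathsf M)(\det\mathsf M)^{-i}$, with $F'$ tame and $i,k\ge0$. By \eqref{inv} and \eqref{cut}, $[F]=O(1)$ for $F\in\mathcal T$. By Cramer's rule, $\mathcal T$ is stable under
\[
F\longmapsto\mathcal H_bF=\sum_a\big\{F(\mathsf M^{-1})_{ba}\,\delta(U_a)-D_{U_a}\big(F(\mathsf M^{-1})_{ba}\big)\big\}.
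\]
Since $D_{U_a}e^{\tti\su\cdot W}=\tti(\mathsf M\su)_ae^{\tti\su\cdot W}$, formula \eqref{ibp} gives
\[
\tti\su_b\,E\big[[F]e^{\tti\su\cdot W_n}\big]=E\big[[\mathcal H_bF]e^{\tti\su\cdot W_n}\big].
\]
Iterate this from $F=\vartheta(n\det\mathsf M)W^\nu$. It follows that $\su^{\nu'}\partial_\su^\nu E[\psi_ne^{\tti\su\cdot W_n}]$ is bounded uniformly in $\su$ and $n$, for all multi-indices $\nu,\nu'$. \qed

\subsection{Completion of the proof}\label{compl}

We first show that $\hat p_{r,n}$ is bounded in $\cS$. Each of its derivatives is a finite sum of monomials in $\su$ times $E[\vartheta(n\Gamma_n)F\Psi_n]$, with $F$ bounded in $\bbD^\infty$. Integrate by parts $k$ times as above, now by the usual duality, with $DX_n$ for $U$ and $\sigma_{X_n}$ for $\mathsf M$. On $\{\Gamma_n\ge1/n\}$ we have $(\det\sigma_{X_n})^{-1}=\det G_n/\Gamma_n$. So $[N]$ and \eqref{cut} give
\[
(1+|\sx|)^k\big|E[\vartheta(n\Gamma_n)F\Psi_n]\big|\le(1+|\sz|)^{2k}E\big[F_k1_{\{\Gamma_n\ge1/n\}}e^{-G_n[\sz,\sz]/2}\big],
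\]
with $F_k$ bounded in every $L^p$. By $[N]$ and Cramer's rule, $|G_n^{-1}|1_{\{\Gamma_n\ge1/n\}}$ is also bounded in every $L^p$. Hence the last expectation decreases faster than any power of $|\sz|$, uniformly in $n$.

Take $\bar p_n$ from Proposition \ref{reg} with $R_n=0$. Let $g_n$ be the Fourier transform of $\bar p_n-\sum_{r\le m+1}\ep^rp_{r,n}$. It is bounded in $\cS$. Both cutoffs differ from $1$ with probability $O(n^{-\infty})$, so Theorem \ref{t1} at order $m+1$ gives $|g_n(\su)|\le C\ep^{m+2}(1+|\su|)^K$ for some $K$. By Lemma \ref{l3}, $\ep^{-m-1}g_n$ is bounded in $\cS$. Since $p_{m+1,n}$ is bounded in $\cS$, the assertion about $\bar p_n$ follows. Finally, $E[(1-\psi_n)(1+|W_n|)^\gamma]=O(n^{-\infty})$, which gives the bound over $\cE(\gamma)$. \qed

\section{Proof of Corollary \ref{cor}}\label{s7}

The step process $\nabla_jX_\infty$ converges to $D_tX_\infty$ in $L^2(dP\,dt)$. All step processes in $[L]$ are bounded in every $L^p(dP\,dt)$, so they converge in these spaces. Expanding \eqref{S1} by Leibniz's rule, we see that the coefficients of $\mS_{1,n}$ converge in $L^2$ to those of $\mS$.

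Let $\|f\|_{6,0}\le1$. By \eqref{heat2}, $E[\sP_{G_n}f-\sP_{G_\infty}f]=o(\ep)$. For $|\nu|\le5$, the function $\partial^\nu f$ is Lipschitz, so $|\sP_{G_n}\partial^\nu f-\sP_{G_\infty}\partial^\nu f|\le C|G_n-G_\infty|^{1/2}$. Now (a) follows from Theorem \ref{t1} with $m=1$.

For (b), Condition $[R]$ holds with $\chi=1$, and $[N]$ holds by \eqref{suffN}. The sequences $\hat p_{0,n}$ and $\hat p_{1,n}$ are bounded in $\cS$ and converge pointwise to $E[\Psi_\infty]$ and $E[\mS\Psi_\infty]$. Bounded sets of $\cS$ are relatively compact, so they converge in $\cS$. In addition, $|\hat p_{0,n}-\hat p_0|\le C\ep^{1+2\lambda}(1+|\su|)^2$, and Lemma \ref{l3} gives $\ep^{-1}(p_{0,n}-p_0)\to0$ in $\cS$. Apply Theorem \ref{t2} with $m=1$. \qed

\section{Proofs for Section \ref{s3}}\label{s8}

\subsection{From weak to strong series}

\begin{lemma}\label{ws}
A regular sequence with a weak Edgeworth series has a strong Edgeworth series.
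\end{lemma}

\begin{proof}
Put $\varphi_r(\su)=\mathbb L_r(e^{\tti\su\cdot})$, and suppose inductively that $\varphi_i\in\cS$ for $i<r$. Let
\[
g_n(\su)=\ep^{-r}\Big(E[\psi_ne^{\tti\su\cdot W_n}]-\sum_{i<r}\ep^i\varphi_i(\su)\Big).
\]
Then $\ep^rg_n$ is bounded in $\cS$, and $|g_n-\varphi_r|\le C\ep(1+|\su|)^K$. By Lemma \ref{l3}, $\ep^{-1/2}(g_{2n}-g_n)$ is bounded in $\cS$. So $g_{2^k}$ converges in $\cS$, and $\varphi_r\in\cS$. Define $p_r$ by $\hat p_r=\varphi_r$, and repeat the last paragraph of Section \ref{compl}.
\end{proof}

\subsection{Smoothness of correlation functions}

Let $\cZ$ be the algebra of processes generated by $\cA$, by the processes $\int_0^tA_sds$ with $A\in\cA$, and by the elements of $\cX$, regarded as constant in time.

\begin{lemma}\label{Z}
Let $Z\in\cZ$.

{\rm(a)} On each of the regions $s<t$ and $s>t$, the derivative $D_sZ_t$ is a finite sum of products $Z'_sZ''_t$ with $Z',Z''\in\cZ$. For $F\in\cX$, the process $s\mapsto D_sF$ is in $\cZ$. In particular, $(Z_t)_{t\in[0,1]}$ is slow.

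{\rm(b)} There are $Z^{(1)},Z^{(2)},Z^{(3)}$ with components in $\cZ$ such that, in every $L^p$ and uniformly in $t$,
\[
Z_{t+\eta}-Z_t=Z_t^{(1)}\cdot\int_t^{t+\eta}dw_s+Z_t^{(2)}\cdot\int_t^{t+\eta}\!\!\int_t^sdw_r\otimes dw_s+Z_t^{(3)}\eta+O(\eta^{3/2}).
\]
\end{lemma}

\begin{proof}
By It\^o's formula, each $U\in\cY$ is an It\^o process with coefficients in $\cY$, and its moments are bounded. We claim that for $s<t$, $D_sU_t$ is a finite sum of products $U_s'U_t''$ of elements of $\cY$. For the generators, we have $D_sY_t=J_tJ_s^{-1}\sigma(Y_s)$. Variation of constants gives
\begin{align*}
J_t^{-1}D_sJ_t=J_s^{-1}\sigma'(Y_s)J_s&+\int_s^tJ_r^{-1}\sigma''(Y_r)[D_sY_r]J_r\,dw_r\\
&+\int_s^tJ_r^{-1}(b''-\sigma'\cdot\sigma'')(Y_r)[D_sY_r]J_r\,dr,
\end{align*}
and $DJ^{-1}=-J^{-1}(DJ)J^{-1}$. Factors evaluated at time $s$ can be taken out of the integrals, and $\int_s^t=\int_0^t-\int_0^s$. This proves the claim for the generators. The same observation and the chain rule show that it is preserved by the operations defining $\cY$.

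Hence, for $A\in\cA$, the derivative $D_sA_t$ is a finite sum of terms $U_s(1_{\{s<t\}}A'_t+A''_t)$ with $U\in\cY$ and $A',A''\in\cA$. Integration in $t$, the identity $DF^{-1/2}=-\frac12F^{-3/2}DF$ and Leibniz's rule give (a).

For $U\in\cY$, (b) is the It\^o--Taylor formula. A product of two components of $w_{t+\eta}-w_t$ is a sum of double integrals and a multiple of $\eta$. So (b) passes to $\cA$ by Taylor's formula, and is preserved by products. It is clear for $\int_0^tA_sds$ and for constant processes.
\end{proof}

\begin{lemma}\label{corr}
Assume $[Y]$. For $Z^1,\dots,Z^L\in\cZ$ and $f\in C_p^\infty$, put
\[
\mathcal K(\tau)=E\Big[\sP_{G_\infty}f\ \prod_{i=1}^LZ^i_{\tau_i}\Big],\qquad0\le\tau_1\le\dots\le\tau_L\le1 .
\]
Then $\mathcal K$ has a smooth extension to $\bbR^L$, linear in $f$, with $\|\mathcal K\|_{C^k}\le C_{k,\gamma}\|f\|_{2k,\gamma}$ for all $k,\gamma$.
\end{lemma}

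\begin{proof}
Call such a function a correlation function. It is continuous on the closed simplex by Lemma \ref{Z} (b), and bounded by $C\|f\|_{0,\gamma}$. Fix an interior point and an index $i$. Put $t=\tau_i$ and $F=\sP_{G_\infty}f\prod_{i'\ne i}Z^{i'}_{\tau_{i'}}$, which is slow by \eqref{heat1}. By Lemma \ref{Z} (b) and duality, increasing $\tau_i$ by a small $\eta>0$ changes $\mathcal K$ by
\[
\int_t^{t+\eta}E\big[D_s\cdot(FZ_t^{i,(1)})\big]ds+\eta E\big[FZ_t^{i,(3)}\big]+O(\eta^{3/2}).
\]
Here the double integral has contributed $O(\eta^2)$, again by duality. By \eqref{heat1} and Lemma \ref{Z} (a), the integrand is a finite sum of correlation functions with the additional time $s$. Letting $\eta\downarrow0$, we find that the right partial derivative of $\mathcal K$ is a fixed finite sum of correlation functions of $\tau$, with $f$ replaced by derivatives of order at most two.

A continuous function with continuous right partial derivatives is $C^1$. By induction, $\mathcal K$ is smooth on the open simplex, with the stated bounds. By Stein's theorem \cite[Chapter VI, Theorem 5]{S}, a bounded Lipschitz domain has one linear extension operator that is bounded on every $W^{k,\infty}$. Apply it to the simplex.
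\end{proof}

\subsection{Proof of Theorem \ref{t3}}

Lemma \ref{Z} gives $[S]$ and $\|G_n-G_\infty\|_p=O(\ep)$. The coefficients of an asymptotic expansion are unique, so we may prove \eqref{weak} for each $m$ separately. Below, remainders are bounded by a constant times $\|f\|_{K,\gamma}$ and the indicated power of $n$, with $K$ independent of $\gamma$.

By Theorem \ref{t1}, it suffices to expand $E[F_n\sP_{G_n}\partial^\nu f]$, where $F_n$ is a coefficient of $\mS_{r,n}$. By \eqref{heat2},
\[
\sP_{G_n}\partial^\nu f=\sum_{i=0}^m\frac1{2^ii!}\sP_{G_\infty}\big[\big((G_n-G_\infty)[\partial_z,\partial_z]\big)^i\partial^\nu f\big]+O(\ep^{m+1})
\]
in $L^2$. Multiply out the powers, and insert \eqref{symb} and the definition of $G_n$. We get finitely many terms of the form
\[
n^{-l}\sum_{j_1,\dots,j_l}\int_{[0,1]^k}c(s)\cdot E\big[\sP_{G_\infty}\partial^{\nu'}f\ \Xi(j,s)\big]ds .
\]
Here $c$ is integrable and independent of $n$, and the indices are subject only to some strict inequalities among themselves. The variable $\Xi(j,s)$ is a product of elements of $\cZ$, evaluated at times $t_{j_i}(0)$ or $t_{j_i}(1)$, and of their Malliavin derivatives at times $t_{j_i}(s_a)$.

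Split the sum according to the order and the coincidences of the $j_i$, and split the integral according to the order of the $s_a$. On each piece, all times are in a fixed order. By Lemma \ref{Z} (a), the piece is a finite sum of terms
\begin{equation}\label{piece}
n^{-(l-l')}\int\tilde c(s)\ n^{-l'}\!\!\sum_{1\le i_1<\dots<i_{l'}\le n}\mathcal K\Big(\Big(\frac{i_{\pi(a)}-1+\tilde s_a}n\Big)_{a\le L}\Big)ds .
\end{equation}
In this expression, $l'\le l$, the function $\tilde c$ is integrable, $\pi$ is a fixed map, each $\tilde s_a$ is $0$, $1$ or a coordinate of $s$, and $\mathcal K$ is a correlation function.

Extend $\mathcal K$ by Lemma \ref{corr}, and expand it in the shifts $(\tilde s_a-1)/n$ by Taylor's formula. This reduces \eqref{piece} to sums $n^{-l'}\sum_{i_1<\dots<i_{l'}}g(i_1/n,\dots,i_{l'}/n)$ with $g$ smooth and independent of $n$. In one variable, the Euler--Maclaurin formula states, with $x=i'/n$ and universal constants $\lambda_k,\lambda_k'$, that
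\[
\frac1n\sum_{i=1}^{i'-1}g\Big(\frac in\Big)=\int_0^xg+\sum_{k=1}^mn^{-k}\big(\lambda_kg^{(k-1)}(x)+\lambda_k'g^{(k-1)}(0)\big)+O\big(n^{-m-1}\|g\|_{C^{m+1}}\big).
\]
Each main term is smooth in $x$ and in any parameters. So we can apply the formula successively to $i_1,\dots,i_{l'}$. In the last sum we take $x=1$ and add the term $i_{l'}=n$. The result is an expansion of \eqref{piece} in powers of $n^{-1}$, with coefficients linear in $f$. This proves \eqref{weak}.

Under the additional hypotheses, $[N]$ holds by \eqref{suffN}. Proposition \ref{reg} and Lemma \ref{ws} give the strong series. \qed

\subsection{Proof of Theorem \ref{t4}}

\emph{Stochastic expansion.} We have $Z_n=\ep\sum_j\Xi_j$, where
\[
\Xi_j=\theta_{t_{j-1}}\big(\ep^{-1}(S_{t_j}-S_{t_{j-1}})\big)^{2k}-\mathsf m_{2k}\int_0^1(\theta|\varsigma|^{2k})_{t_j(s)}\,ds .
\]
Let $U\in\cY$ and $L\ge1$. Iterating It\^o's formula writes $U_{t_j(s)}$ as a finite sum of terms $\ep^iU'_{t_{j-1}}g(s)^{[j]}$ with $i<L$, plus a remainder. Here $U'\in\cY$, and $g(s)$ is an iterated integral over $[0,s]$ of weight $i$, where $dw$ has weight one and $dt$ has weight two. The remainder is $O(\ep^L)$ in $\bbD^\infty$, uniformly in $j$ and $s$. This follows from the standard bound
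\[
\Big\|\int_t^{t'}\xi_r\,dw_r\Big\|_{i,p}\le C(t'-t)^{1/2}\sup_{t\le r\le t'}\|\xi_r\|_{i,p}\qquad(p\ge2)
\]
for adapted $\xi$. By Taylor's formula, the same kind of expansion holds for elements of $\cA$, with coefficients in $\cA$ and products of iterated integrals. A functional of weight $i$ has parity $(-1)^i$ under $w\mapsto-w$.

Since $2k$ is even, the kernels that multiply $\ep^i$ in the resulting expansion of $\Xi_j$ have parity $(-1)^i$. For $i=1$ they are therefore centered. For $i=0$ the term is
\begin{equation}\label{lead}
\sum_{|\nu|=2k}\frac{(2k)!}{\nu!}(\theta\varsigma^\nu)_{t_{j-1}}\big(w_1^\nu-E[w_1^\nu]\big)^{[j]},
\end{equation}
whose kernels are centered, even and linearly independent. Thus, for each $L$,
\begin{equation}\label{stoch}
Z_n=V_n^{(L)}+O(\ep^{L-1})\quad\text{in }\bbD^\infty,
\end{equation}
where $V_n^{(L)}$ has the form \eqref{V} and satisfies $[H]$ and $[Y]$. The same is true of $Z_n'=\sqrt n(\hat G_n-G_\infty)$, which has the form of $Z_n$ with $2k$ in place of $k$.

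Apply Theorem \ref{t3} to the pair of approximations in \eqref{stoch}, with $L=m+2$. It shows that $(Z_n,Z_n',G_\infty^{-1/2},X_\infty)$ has a weak Edgeworth series.

\emph{The statistic $Z_n$.} Let $V_n^0$ be $\ep$ times the sum of \eqref{lead} over $j$. By \eqref{stoch} with $L=2$ and Lemma \ref{l2}, $Z_n=V_n^0+O(\ep)$ in $\bbD^\infty$. The variance $G_n$ associated with $V_n^0$ is the Riemann sum of $G_\infty$. So $[N]$ holds by \eqref{suffN}, and $[R]$ holds with $\chi=1$. Proposition \ref{reg} and Lemma \ref{ws} prove the first assertion.

\emph{The statistic $T_n$.} Take $\varrho\in C_c^\infty(\bbR)$ with $\varrho(y)=(1+y)^{-1/2}$ for $|y|\le1/2$, and put
\[
\tilde T_n=G_\infty^{-1/2}Z_n\,\varrho(\ep Z_n'G_\infty^{-1}).
\]
Then $P[\tilde T_n\ne T_n]=O(n^{-\infty})$. Taylor's formula in $\ep$ gives
\[
f\big(zy\,\varrho(\ep z'y^2),x\big)=\sum_{i=0}^m\ep^if_i(z,z',y,x)+\ep^{m+1}\tilde f_\ep(z,z',y,x).
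\]
The $f_i$ are linear in $f$ and independent of $n$. For all $K$ and $\gamma$ there is $\gamma'$ such that $\|f_i\|_{K,\gamma'}$ and $\|\tilde f_\ep\|_{0,\gamma'}$ are at most $C\|f\|_{K+m+1,\gamma}$. The weak series of $(Z_n,Z_n',G_\infty^{-1/2},X_\infty)$, applied to each $f_i$, therefore gives a weak series for $(\tilde T_n,X_\infty)$.

Moreover, $\tilde T_n=G_\infty^{-1/2}V_n^0+O(\ep)$ in $\bbD^\infty$. The leading term is itself a variation with slow anticipative weights. Its variance is $G_n/G_\infty=1+O(\ep)$ in every $L^p$, so $[N]$ holds. By Proposition \ref{reg} and Lemma \ref{ws}, $(\tilde T_n,X_\infty)$ has a strong Edgeworth series. Replacing $\tilde T_n$ by $T_n$ changes the law by $O(n^{-\infty})$ in total variation. \qed

\end{document}
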